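\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\qq{\mathbb{Q}}
\def\pp{\mathbb{P}}
\def\zz{\mathbb{Z}}
\def\oo{\mathcal{O}}
\def\Kb{\overline{K}}
\def\hh{\hat{h}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title{Heights of Pad\'e approximations to algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of positive genus over a number field. We find the asymptotic height of the Hermite-Pad\'e approximations to a basis of its function field. The answer involves the N\'eron-Tate height $\kappa$ of a certain point of the jacobian. If $\kappa>0$, the smallest approximation of degree $r$ and defect $k$ has height asymptotic to $\kappa r^2/k$ as $k\to\infty$ with $k=o(r)$, and Siegel's lemma is asymptotically an equality. Under a non-degeneracy hypothesis the classical approximation, of defect zero, has height asymptotic to $\kappa r^2$. This turns estimates of Bombieri-Cohen and Zannier into asymptotic formulas. The proofs combine the admissible pairing with diophantine approximation on $X$ and on its jacobian.
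\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve of genus $g\geq1$ over a number field $K$. Let $x\in K(X)$ be a function of degree $N$ with a simple zero at a point $o\in X(K)$. Choose a basis $f_1,\ldots,f_N$ of $K(X)$ over $K(x)$ whose members are regular at $o$ and do not all vanish there. The $f_i$ are then algebraic power series in $x$. The main example is $f_i=y^{i-1}$, for an algebraic function $y$ of degree $N$. Our subject is the arithmetic size of the Pad\'e approximations to these series.

Fix integers $e_1,\ldots,e_N$ and let $r$ be a large integer. A tuple $A=(A_1,\ldots,A_N)$ of polynomials in $K[x]$ with $\deg A_i\leq r+e_i$ has $N_r=\sum_i(r+e_i+1)$ coefficients. Let $h(A)$ be their absolute logarithmic projective height, and put $R_A=\sum_iA_if_i$. For $0\leq k\leq r$ the approximations of degree $r$ and \emph{defect} $k$ form the vector space:
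\[ V_{r,k}=\{A \,:\, \ord_o R_A\geq N_r-1-k\}\subset K^{N_r}\,, \]
which has dimension at least $k+1$. The classical approximations have $k=0$. In Thue's method one takes $k$ to be a small multiple $\delta r$ of $r$, and Siegel's lemma supplies an approximation of height $O(r/\delta)$. Siegel's lemma only sees the average $h(V_{r,k})/\dim V_{r,k}$ of the successive minima. The problem is to find the true size of the smallest approximation, and so to decide how much the lemma loses.

Let $J$ be the jacobian of $X$, and let $\hh$ be the N\'eron-Tate height on $J$ attached to a symmetric theta divisor. With $D$ the polar divisor of $x$, put:
\[ P=[D-No]\in J(K)\,,\qquad \kappa=\hh(P)\,. \]
Let $F$ be the least divisor with $F\geq e_iD-\dv f_i$ for all $i$. Then $A\mapsto R_A$ embeds $K^{N_r}$ in the Riemann-Roch space $L(rD+F)$. Its image has codimension $g'-g$, where:
\[ g'=\deg F+1-\textstyle\sum_i(e_i+1)\,. \]
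We call the system $(f_i,e_i)$ \emph{complete} if $g'=g$. In the main example, with all $e_i=0$, the number $g'$ is the arithmetic genus of the image of $(x,y)\colon X\to\pp^1\times\pp^1$. The system is then complete precisely when this image is smooth.

\begin{thmA}
There is a constant $c$, and for each $\eps>0$ a constant $c_\eps$, such that the following holds for all large $r$ and all $0\leq k\leq r$. \\
(i) We have $h(V_{r,k})\leq\kappa r^2+cr(k+1)$, and some non-zero $A\in V_{r,k}$ satisfies:
\[ h(A)\leq\frac{\kappa r^2}{k+1}+cr\,. \]
(ii) Every non-zero $A\in V_{r,k}\otimes\Kb$ satisfies:
\[ h(A)\geq(1-\eps)\frac{\kappa r^2}{k+g'}-c_\eps r\,. \]
In particular, if $P$ is not torsion, then:
\[ \min_{0\neq A\in V_{r,k}}h(A)\ \sim\ \frac{h(V_{r,k})}{\dim V_{r,k}}\ \sim\ \frac{\kappa r^2}{k} \]
as $k\to\infty$ and $k/r\to0$.
\end{thmA}

Thus in Thue's setting the optimal height is $(1+o(1))\,\kappa r/\delta$ when first $r\to\infty$ and then $\delta\to0$. To first order, no construction does better than Siegel's lemma.

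The relation between this problem and the jacobian was found by Bombieri and Cohen \cite{bc}. They showed that the height of the classical approximations grows quadratically in $r$ when $P$ is not torsion. Zannier gave a shorter proof for square roots; see \cite{za} and \cite{me}, Section~9.2. These results give the order of magnitude. As far as we know, the leading constant had not been determined for $g\geq2$.

The difficulty is the following. Apart from its prescribed zeros, $R_A$ vanishes on an effective divisor $E$ of degree $d=k+g'$, and $[E-do]$ is a fixed translate of $rP$. Let $h_o$ be a Weil height on $X$ for the divisor $o$, extended additively to divisors. One has to bound $h_o(E)$ from below in terms of $\hh([E-do])$. Since $\hh([q-o])$ is about $g\,h_o(q)$, the triangle inequality on $J$ leads to a bound which is $g$ times too small. The next result removes this factor, uniformly in the degree.

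\begin{thmB}
For each $\eps>0$ there is a constant $c_\eps$ such that:
\[ \hh([E-do])\leq(1+\eps)\,d\,h_o(E)+c_\eps d^2 \]
for every $d\geq1$ and every effective $K$-rational divisor $E$ of degree $d$ on $X$.
\end{thmB}

The case $d=1$ contains the Mordell conjecture, and our constant $c_\eps$ is ineffective. We deduce Theorem~B from Vojta's inequality for points of bounded degree \cite{vo}, together with an estimate in the style of Mumford \cite{mu} for points of large degree.

For bounded $k$ the two bounds in Theorem~A do not meet. Our last result closes the gap for the classical approximations.

\begin{thmC}
Assume that the system is complete and that $\zz P$ is Zariski dense in $J$. Fix $k\geq0$. Then $\dim V_{r,k}=k+1$ for all large $r$, and $h(V_{r,k})\sim\kappa r^2$. In particular the classical approximation $A^{(r)}$ of degree $r$ is unique up to a scalar for large $r$, and:
\[ \lim_{r\to\infty}\frac{h(A^{(r)})}{r^2}=\hh(P)\,. \]
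\end{thmC}

The density hypothesis holds for instance if $J$ is geometrically simple and $P$ is not torsion. An application to hyperelliptic continued fractions is given in Corollary~\ref{cf}. For fixed $k\geq1$ and $g\geq2$ we do not determine the smallest height in $V_{r,k}$ beyond the bounds of Theorem~A.

The proof of Theorem~C needs a bound for greatest common divisors on $J$. By an argument of Silverman \cite{si} such a bound follows from Vojta's conjecture. Levin \cite{le} has recently proved it for abelian surfaces, and he reports that proofs of Vojta's conjecture in general were announced in December 2026. We do not rely on these announcements. We prove the case that we need by adapting Levin's construction, and we claim no novelty for that statement.

The paper is organised as follows. Section~\ref{prelim} collects facts on heights of subspaces and on the admissible pairing. In Section~\ref{space} we express the Pl\"ucker coordinates of $V_{r,k}$ by means of a N\'eron function for the theta divisor, which gives Theorem~A(i). Theorem~B and Theorem~A(ii) are proved in Section~\ref{lower}. Section~\ref{gcd} treats greatest common divisors, and Section~\ref{proofC} contains the proof of Theorem~C.

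\section{Heights and the admissible pairing}\label{prelim}

For a place $v$ of $K$, let $|\cdot|_v$ be the absolute value on $\Kb_v$ extending the usual one on $\qq$, and put $n_v=[K_v:\qq_v]/[K:\qq]$. When objects are defined over a finite extension of $K$, sums $\sum_vn_v$ are taken over the places of that extension. The symbol $c_v$ denotes a family of non-negative constants, zero for almost all places of $K$, which may change from line to line. Unless stated otherwise, constants do not depend on $r$ or $k$.

On $\Kb_v^n$ we use the maximum norm if $v$ is finite, and the euclidean norm otherwise. The height $h(V)$ of a subspace $V\subset\Kb^n$ is the height of its Pl\"ucker vector. It is at most the sum of the heights of the vectors in any basis. A hyperplane has the height of its equation, and $h(V\cap W)\leq h(V)+h(W)$. See \cite{bg}, Section~2.8. If $\varphi$ is a non-zero linear form on $V$, with operator norms $\|\varphi\|_v$, then additivity of the arithmetic degree gives:
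\begin{equation}\label{kernel}
h(\ker\varphi)=h(V)+\sum_vn_v\log\|\varphi\|_v\,.
\end{equation}
We use Siegel's lemma in the form due to Bombieri and Vaaler \cite{bv}: a non-zero subspace $V\subset K^n$ contains a non-zero vector $A$ with:
\begin{equation}\label{siegel}
h(A)\leq\frac{h(V)}{\dim V}+\tfrac12\log n+O_K(1)\,.
\end{equation}
By (\ref{siegel}), the second assertion of Theorem~A(i) follows from the first. All our other assertions may be proved after a finite extension of $K$. We therefore assume that $X$ has semistable reduction.

Let $(p,q)_v$ be Zhang's local admissible pairing \cite{zh}, normalised with respect to $|\cdot|_v$ and extended bilinearly. It is a symmetric Weil function for the diagonal of $X\times X$; in particular $(p,q)_v\geq-c_v$. Let $\mu_v$ be the associated probability measure. It is the Arakelov measure if $v$ is archimedean. Otherwise it is supported on the skeleton of the Berkovich curve, and at a place of good reduction it is the Dirac mass at the point given by the special fibre.

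Let $\Theta\subset J$ be the locus of the classes $[q_1+\cdots+q_{g-1}-(g-1)o]$, and let $\lambda_v$ be a N\'eron function for $\Theta$. Then $\lambda_v\geq-c_v$, and for $a\in J(\Kb)$ outside $\Theta$ we have:
\begin{equation}\label{thetaheight}
\sum_vn_v\lambda_v(a)=\hh(a)+O\bigl(1+\hh(a)^{1/2}\bigr)\,.
\end{equation}

\begin{prop}\label{local}
(i) For a non-zero rational function $f$ on $X\otimes\Kb_v$ and a point $z$ outside its divisor:
\[ \log|f(z)|_v+(\dv f,z)_v=\int\log|f|_v\,\mu_v\,. \]
(ii) Let $E$ be a non-special effective divisor of degree $g$ on $X\otimes\Kb_v$. Then:
\[ \lambda_v([E-z-(g-1)o])-(E,z)_v \]
does not depend on the point $z$ outside $E$.
\end{prop}

\begin{proof}
Part (i) is \cite{dj}, Proposition~2.2. By Riemann's theorem, $E$ is the pullback of $\Theta$ under $z\mapsto[E-z-(g-1)o]$. The metric defined by $\lambda_v$ pulls back to an admissible metric (\cite{zh}, Section~4.7; \cite{he}, Section~4), and two admissible metrics on $\oo_X(E)$ are proportional. This gives (ii); compare \cite{dj}, Section~6.
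\end{proof}

For distinct $p,q\in X(\Kb)$ put $\langle p,q\rangle=\sum_vn_v(p,q)_v$. Put $\langle q,q\rangle=-h_\omega(q)$, where $h_\omega$ is the Weil height given by the admissible dualising sheaf, and extend bilinearly. We may take $h_o(q)=\langle q,o\rangle$. The formula of Faltings and Hriljac (\cite{zh}, Section~5) reads:
\begin{equation}\label{hodge}
\langle E,E\rangle=-2\hh([E])\qquad\text{if }\deg E=0\,.
\end{equation}
It implies that $\langle\dv f,z\rangle$ is independent of $z$. Summing Proposition~\ref{local}(i) over all places, we get for $f\in K(X)^*$:
\begin{equation}\label{mahler}
h_o(\dv f)=\sum_vn_v\int\log|f|_v\,\mu_v\,.
\end{equation}

\section{The height of the space of approximations}\label{space}

The point $o$ lies neither in $D$ nor in $F$. Hence $A\in V_{r,k}$ if and only if $R_A\in L(\Delta)$, where:
\[ \Delta=\Delta_{r,k}=rD+F-(N_r-1-k)\,o\,. \]
With $a_0=[F-(\deg F)o]$ we have:
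\begin{equation}\label{class}
\deg\Delta=k+g'\,,\qquad[\Delta-(k+g')o]=rP+a_0\,.
\end{equation}
Let $S$ be the finite set consisting of $o$ and the points of $D$ and $F$. Then $\Delta$ is supported on $S$ and has coefficients $O(r)$. In this section we allow $0\leq k\leq r+g'$.

We first recover the coefficients of $A$ from the values of $R_A$.

\begin{lem}\label{values}
There are sets $\Omega_v\subset X(\Kb_v)\setminus S$ such that $|(q,z)_v|\leq c_v$ for $q\in S$ and $z\in\Omega_v$, and such that each coefficient of each $A\in\Kb_v[x]^N$ has absolute value at most $\exp(c_v)\sup_{\Omega_v}|R_A|_v$.
\end{lem}

\begin{proof}
Let $(f_i^*)$ be the basis dual to $(f_i)$ for the trace of $K(X)/K(x)$. Let $\Sigma\subset\pp^1$ be a finite set containing $x(S)$, the branch points of $x$, and the images of the poles of the $f_i^*$. For $t\notin\Sigma$ we have:
\begin{equation}\label{trace}
A_i(t)=\sum_{x(z)=t}f_i^*(z)R_A(z)\,.
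\end{equation}
If $v$ is finite and the finite points of $\Sigma$ are $v$-integral, let $C_v$ be the set of units of $\Kb_v$ not congruent to a point of $\Sigma$. For each of the remaining places let $C_v$ be a circle $|t|_v=\rho$ of large radius. By the lemma of Gauss or the inequality of Cauchy, the coefficients of a polynomial are bounded by its supremum on $C_v$.

Put $\Omega_v=x^{-1}(C_v)$. A Weil function for $\Sigma$ is bounded by $c_v$ on $C_v$. So the Weil functions of the points of $x^{-1}(\Sigma)$ are bounded by $c_v$ on $\Omega_v$, and so are the functions $\log^+|f_i^*|_v$. Now apply (\ref{trace}).
\end{proof}

Assume for the moment that the system is complete and that $\Delta$ is non-special. Then $V_{r,k}\cong L(\Delta)$ has dimension $k+1$. Choose a basis $R_0,\ldots,R_k$ of $L(\Delta)$. For $z=(z_0,\ldots,z_k)\in X^{k+1}$ put:
\[ \Phi(z)=\det\bigl(R_i(z_j)\bigr)\,,\qquad\sigma(z)=rP+a_0-\sum_{j=0}^k[z_j-o]\,. \]
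Expand $\Phi$ in each variable in terms of the functions $x^lf_i$. The non-zero coefficients are then, up to sign, the non-zero Pl\"ucker coordinates of $V_{r,k}$.

Let $U\subset(X\setminus S)^{k+1}$ be the Zariski open set where the $z_j$ are distinct and $\sigma(z)\notin\Theta$. The last condition says that $L(\Delta-\sum z_j)=0$. Thus $U$ is the locus in $(X\setminus S)^{k+1}$ where $\Phi\neq0$. At archimedean places the next identity goes back to Faltings \cite{fa1}.

\begin{prop}\label{identity}
There are real numbers $\gamma_v$ such that for all $z\in U(\Kb_v)$:
\[ \log|\Phi(z)|_v=\gamma_v-\lambda_v(\sigma(z))-\sum_{i<j}(z_i,z_j)_v+\sum_j(\Delta,z_j)_v\,. \]
They satisfy $\sum_vn_v\gamma_v=\kappa r^2+O(r(k+1))$.
\end{prop}

\begin{proof}
Start from a point of $U$ and let $z_0$ vary. As a function of $z_0$ the determinant spans the line $L(\Delta-z_1-\cdots-z_k)$. Its divisor is therefore $z_1+\cdots+z_k+E-\Delta$, where $E$ is effective and non-special of degree $g$. Moreover $\sigma(z)=[E-z_0-(g-1)o]$. By the two parts of Proposition~\ref{local}, the number $\gamma_v$ defined by the displayed equation does not depend on $z_0$. The same holds for each variable. Any two points of $U$ can be joined to a general third point by changing one coordinate at a time inside $U$. So $\gamma_v$ is constant.

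Choose $z\in U(\Kb)$ such that all $x(z_j)$ are roots of unity. The $z_j$ then have bounded height. The product formula gives:
\[ \sum_vn_v\gamma_v=\sum_vn_v\lambda_v(\sigma(z))+\sum_{i<j}\langle z_i,z_j\rangle-\sum_j\langle\Delta,z_j\rangle\,. \]
Here $\langle z_i,z_j\rangle=O(1)$ and $\langle\Delta,z_j\rangle=O(r)$. Also $\hh(\sigma(z)-rP)^{1/2}=O(k+1)$. Since $k=O(r)$, the second assertion follows from (\ref{thetaheight}).
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
We must show that:
\begin{equation}\label{upper}
h(V_{r,k})\leq\kappa r^2+O(r(k+1))\,.
\end{equation}
Suppose first that the system is complete and $\Delta$ is non-special. Both $\lambda_v$ and the local pairing are bounded below by $-c_v$. So Proposition~\ref{identity} gives $\log|\Phi|_v\leq\gamma_v+c_vr(k+1)$ on $\Omega_v^{k+1}$. By Lemma~\ref{values}, applied to one variable after another, a bound of the same shape holds for every Pl\"ucker coordinate. There are at most $2^{N_r}$ of these. Summing over $v$ we obtain (\ref{upper}).

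Suppose next only that the system is complete. The divisor $\Delta_{r,k+g}$ has degree at least $2g$, so it is non-special. The space $V_{r,k}$ is cut out in $V_{r,k+g}$ by $g$ linear equations, whose coefficients are Taylor coefficients of the $f_i$ of order $O(r)$. By Eisenstein's theorem these equations have height $O(r)$. Hence $h(V_{r,k})\leq h(V_{r,k+g})+O(r)$, and (\ref{upper}) follows.

In general, split $x_*\oo_X(F)$ as a sum of line bundles on $\pp^1_K$. This yields a complete system $(f_i',e_i')$ with the same divisor $F$. We denote its spaces of approximations by $V'$. The change of basis is a map $A\mapsto A\Gamma$, where $\Gamma$ is a fixed matrix over $K[x]$ with $\det\Gamma\neq0$. This map changes $\log|A|_v$ by at most $c_vr$. One direction is clear; for the other, multiply by the adjugate of $\Gamma$ and use the lemmas of Gauss and Gelfond. As $\dim V_{r,k}=O(k+1)$, it follows that:
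\[ h(V_{r,k})=h(V_{r,k}\Gamma)+O(r(k+1))\,. \]
The image $W_r$ of $K^{N_r}$ has a basis of $N_r$ vectors of bounded height, so that $h(W_r)=O(r)$. Finally $V_{r,k}\Gamma=W_r\cap V'_{r,k+g'-g}$. So (\ref{upper}) follows from the complete case.
\end{proof}

\section{Effective divisors and the N\'eron-Tate height}\label{lower}

Fix a regular semistable model of $X$, with relative dualising sheaf $\omega$. For $q\in X(\Kb)$ let $H_q$ be the corresponding horizontal prime divisor. The arithmetic discriminant of $q$ is the normalised Arakelov intersection number $d_a(q)=H_q\cdot(H_q+\omega)/[K(q):\qq]$. We need the following case of \cite{vo}, Theorem~0.1.

\begin{thm}[Vojta]\label{vojta}
Let $\eps>0$ and $d_0\geq1$. For all $q\in X(\Kb)$ with $[K(q):K]\leq d_0$ we have:
\[ h_\omega(q)\leq d_a(q)+\eps\,h_o(q)+O_{\eps,d_0}(1)\,. \]
\end{thm}

\begin{proof}[Proof of Theorem B]
Constants may depend on $\eps$, but not on $E$ or $d$. Let $h^+$ be the sum of $h_o$ and a constant, chosen so that $h^+\geq0$ on $X(\Kb)$.

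Suppose first that $E=q_1+\cdots+q_d$ is the Galois orbit of a point $q$. We claim that:
\begin{equation}\label{selfint}
\langle E,E\rangle\geq-2\eps d^2h^+(q)-O(d^2)\,.
\end{equation}
We have $\langle q_i,q_j\rangle\geq-O(1)$ for $i\neq j$, and $h_\omega\leq2g\,h^++O(1)$. Therefore:
\[ \langle E,E\rangle=\sum_{i\neq j}\langle q_i,q_j\rangle-d\,h_\omega(q)\geq-2gd\,h^+(q)-O(d^2)\,. \]
This proves (\ref{selfint}) if $d\geq g/\eps$. Now let $d<g/\eps$. The admissible pairing and the Arakelov pairing differ by values of bounded functions on finitely many reduction graphs. Hence:
\[ \langle E,E\rangle=d\,\bigl(d_a(q)-h_\omega(q)\bigr)+O(1)\,, \]
and (\ref{selfint}) follows from Theorem~\ref{vojta}.

By (\ref{hodge}) we have $2\hh([E-do])=-\langle E,E\rangle+2d\,h_o(E)-d^2\langle o,o\rangle$. Since $h_o(E)=d\,h_o(q)$, the claim gives:
\begin{equation}\label{divided}
\frac{\hh([E-do])}{d}\leq(1+\eps)\,h_o(E)+c_\eps d\,.
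\end{equation}
The right hand side of (\ref{divided}) is additive in $E$. The left hand side is subadditive, because the Cauchy-Schwarz inequality gives:
\[ \frac{\hh(\sum a_j)}{\sum d_j}\leq\sum\frac{\hh(a_j)}{d_j} \]
for $a_j\in J(K)$ and $d_j>0$. Every effective $K$-rational divisor is a sum of Galois orbits, possibly repeated. So (\ref{divided}) holds for all of them, with the same constant.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
The conjugates of $A$ span a subspace $W$ which is defined over $K$ and satisfies $h(W)\leq h(A)\dim W$. By (\ref{siegel}) it contains a non-zero $K$-rational vector of height at most $h(A)+O(\log r)$. So we may assume that $A\in V_{r,k}$.

The function $R_A$ is non-zero, and $E=\dv R_A+\Delta$ is effective and $K$-rational. The functions $\log^+|x|_v$ and $\log^+|f_i|_v$ are integrable against $\mu_v$, with integral zero for almost all $v$. The triangle inequality therefore gives:
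\[ \int\log|R_A|_v\,\mu_v\leq\log|A|_v+c_vr\,. \]
By (\ref{mahler}), and since $h_o(\Delta)=O(r)$, we obtain $h_o(E)\leq h(A)+O(r)$. On the other hand, Theorem~B and (\ref{class}) give:
\[ (1+\eps)\,h_o(E)\geq\frac{\hh(rP+a_0)}{k+g'}-c_\eps(k+g')\,. \]
As $\hh(rP+a_0)=\kappa r^2+O(r)$ and $k\leq r$, part (ii) follows. The last assertion of Theorem~A follows from (i), (ii) and (\ref{siegel}), because $r=o(r^2/k)$ when $k/r\to0$.
\end{proof}

\section{Greatest common divisors on the jacobian}\label{gcd}

For a closed subscheme $Z$ of $J$, let $h_Z$ be its height in the sense of \cite{si}. If $Z$ is an intersection of effective divisors, $h_Z$ is the sum over all places of the minimum of their Weil functions.

In this section we assume that $\zz P$ is Zariski dense in $J$. By the Mordell-Lang theorem \cite{fa3}, a proper closed subset of $J$ then contains only finitely many multiples of $P$.

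\begin{thm}\label{gcdthm}
If $Z$ has codimension at least two, then $h_Z(rP)=o(r^2)$ as $r\to\infty$.
\end{thm}

The proof follows the method of Vojta and Faltings. The idea of imposing vanishing in each factor separately, and the way in which the next two results are used, are taken from \cite{le}.

The first result is a consequence of the arithmetic product theorem (\cite{fa2}, Section~3; see \cite{ev} for an explicit version). The index of a power series in $m$ blocks of variables, for weights $d_1,\ldots,d_m$, is the least value of $\sum|\alpha_i|/d_i$ over the exponents $\alpha=(\alpha_1,\ldots,\alpha_m)$ that occur in it.

\begin{thm}[Faltings]\label{product}
Given $m$, $g$ and $\theta>0$, there is a constant $C$ with the following property. Let $Q\neq0$ be a form over $K$ on $(\pp^g)^m$ of multidegree $(d_1,\ldots,d_m)$, with $d_i/d_{i+1}\geq C$. Suppose that $Q$ has index at least $\theta$ at $(y_1,\ldots,y_m)$ for the weights $d_i$. Then some $y_i$ is a zero of a form $G\neq0$ over $K$ with $\deg G\leq C$ and $d_ih(G)\leq C(d_1+h(Q))$.
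\end{thm}

The second is a theorem of McQuillan, which we quote from \cite{le}, Section~2.

\begin{thm}[McQuillan]\label{mcq}
Let $T$ be a projective variety over $K$ with an ample height $h_T\geq0$, and let $\mathcal{W}\subset J\times T$ be closed. There are a constant $C$ and a finite set of abelian subvarieties of $J$ with the following property. For $t\in T(K)$, every point of $\mathcal{W}_t(K)$ lies in a coset $w+B\subset\mathcal{W}_t$, where $B$ is in the finite set and $\hh(w)\leq C(1+h_T(t))$.
\end{thm}

We may assume that $g\geq2$, and we may enlarge $K$. Choose a symmetric very ample line bundle $L$ such that $L\otimes I_Z$ is globally generated. We rigidify $L$ and give it its canonical metrics. Take general sections $u_1,u_2$ of $L\otimes I_Z$ and general sections $u_0,u_3,\ldots,u_g$ of $L$. They define a finite flat morphism $\phi\colon J\to\pp^g$, of degree $\nu$ say. The scheme $Y=\{u_1=u_2=0\}$ contains $Z$, and it is the preimage of a linear space $\Lambda$ of codimension two.

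Embed $J$ in projective space by $L$. Write $d_v\leq1$ for the chordal distance on projective spaces, and let $\delta_v(z)$ be the distance from $z$ to $Y(\Kb_v)$. For $z\in J(K)$ outside $Y$ put $\psi(z)=-\sum_vn_v\log\delta_v(z)$.

\begin{lem}\label{loj}
We have $h_Z(z)\leq\nu\,\psi(z)+O(1)$.
\end{lem}

\begin{proof}
Fix $v$, and let $y\in\Lambda$ be a point nearest to $\phi(z)$. Among the linear forms of norm one that vanish at $z$, choose one whose size at each of the at most $\nu$ points of $\phi^{-1}(y)$ is at least $\exp(-c_v)\delta_v(z)$. Its norm along $\phi$ is a form of degree $\nu$ with coefficients at most $\exp(c_v)$. This form vanishes at $\phi(z)$, and has size at least $\exp(-c_v)\delta_v(z)^\nu$ at $y$. Hence $d_v(\phi(z),\Lambda)\geq\exp(-c_v)\delta_v(z)^\nu$. Now $-\log d_v(\phi(z),\Lambda)$ is a Weil function for $Y$, and $h_Z\leq h_Y+O(1)$.
\end{proof}

Fix an integer $\tau\geq2$ and put $m=8g^2\tau^2$. Let $a_1>\cdots>a_m$ be positive integers, and let $\pi_i\colon J^m\to J$ be the projections. In additive notation, put $L_i=\pi_i^*L$ and:
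\[ M=\sum_{i<j}(a_i\pi_i-a_j\pi_j)^*L+\sum_ia_i^2L_i\,. \]
This is an ample metrised line bundle; we write $\hh_M$ for its height. Let $\ell$ be an integer, large in terms of the $a_i$, and put $T_i=\tau\ell a_i^2$. Let $W\subset H^0(J^m,\ell M)$ be the space of sections which, for every $i$ and every $y\in Y(\Kb)$, vanish to order at least $T_i$ along $\pi_i^{-1}(y)$. Until the end of this section, the constants $C$ and $c_v$ may depend on $\tau$, but not on $\ell$ or the $a_i$.

\begin{lem}\label{count}
We have $\dim W\geq\frac12h^0(J^m,\ell M)$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $\pi_i^{-1}(Y)$. Sections in $I^{T_i}$ satisfy the $i$-th condition. The quotient $I^j/I^{j+1}$ is a sum of $j+1$ copies of the restriction of $-jL_i$ to $\pi_i^{-1}(Y)$, and $L_i$ is globally generated. So the $i$-th condition has codimension at most $\binom{T_i+1}{2}h^0(\pi_i^{-1}(Y),\ell M)$. Put $n=gm$ and $H=\frac m2a_i^2L_i$. As $\ell\to\infty$, the ratio of this bound to $h^0(J^m,\ell M)$ tends to:
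\[ \frac{4\tau^2}{m^2}\binom n2\frac{M^{n-2}H^2}{M^n}\,. \]
The inequality of quadratic forms $(y_i-y_j)^2+y_j^2\geq\frac12y_i^2$ shows that $M-H$ is nef. As $H^{g+1}=0$, we find:
\[ \binom n2M^{n-2}H^2=\sum_{j\leq g}\binom j2\binom nj(M-H)^{n-j}H^j\leq\binom g2M^n\,. \]
So the $m$ limits add up to at most $2g^2\tau^2/m=\frac14$.
\end{proof}

Fix a system $t$ of $g$ local parameters at $0\in J$, defined over $K$. By translation we get blocks of parameters $t_1,\ldots,t_m$ at every point $z\in J^m$. Expand a section $s$ of $\ell M$ at $z$ in some frame. We call an exponent $\alpha$ \emph{leading} if the coefficients of all exponents $\beta\neq\alpha$ with $\beta\leq\alpha$ componentwise are zero. The coefficient $s_\alpha(z)$ is then a well-defined element of the fibre of $\ell M$ at $z$. Let $\|s\|_v$ denote the supremum norm.

\begin{lem}\label{schwarz}
Let $s$ and $z$ be defined over $\Kb_v$, and let $\alpha$ be leading with $|\alpha_i|\leq T_i$ for all $i$. Then:
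\[ \log\|s_\alpha(z)\|_v\leq\log\|s\|_v+c_v\ell a_1^2\,. \]
If $s\in W$ and no $z_i$ lies in $Y$, the inequality remains true after adding $\sum_i(T_i-|\alpha_i|)\log\delta_v(z_i)$ to the right hand side.
\end{lem}

\begin{proof}
The parameters $t$ identify a neighbourhood $U_v$ of $0$ with an open polydisc of some radius $\rho_v\leq1$. For almost all $v$ we take the kernel of reduction, with $\rho_v=1$. Both $-\log d_v(y,y')$ and $-\log d_v(y-y',0)$ are Weil functions for the diagonal of $J\times J$. So distances in a translate of $U_v$ agree with chordal distances up to a factor $\exp(c_v)$, uniformly in the translate. For finite $v$ we may thus assume that $U_v$ is a subgroup, each coset of which lies in one residue class of the ambient projective space.

On $z+U_v^m$ the bundle $M$ has an analytic frame whose logarithmic norm is at most $c_va_1^2$ in absolute value. For finite $v$, use that a suitable projective coordinate is a frame of $L$ on a given coset of $U_v$, with logarithmic norm bounded by $c_v$, and that the homomorphisms defining $M$ map cosets into cosets. For archimedean $v$, use that $M$ has translation-invariant curvature of size $O(a_1^2)$. In the induced frame of $\ell M$, the section $s$ is an analytic function $\varphi$ with $\log|\varphi|_v\leq\log\|s\|_v+c_v\ell a_1^2$. Cauchy's inequality gives the first assertion.

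For the second, we may ignore the indices $i$ with $-\log\delta_v(z_i)\leq c_v$. For each remaining $i$ there is a point of $Y$ in $z_i+U_v$ whose coordinate vector $w_i$ has maximum norm $|w_i|\leq\exp(c_v)\delta_v(z_i)$. If $v$ is archimedean we may suppose that $|w_i|<\rho_v/4$. The function $\varphi$ vanishes to order $T_i$ along $t_i=w_i$. By the Schwarz lemma in each of these blocks, on the region $|t_i|\leq|w_i|$ we have:
\[ |\varphi|_v\leq\sup|\varphi|_v\cdot\prod_i\bigl(\exp(c_v)|w_i|\bigr)^{T_i}\,. \]
Now apply Cauchy's inequality, with radius $|w_i|$ in these blocks.
\end{proof}

\begin{lem}\label{small}
There is a non-zero $s\in W$ with $\sum_vn_v\log\|s\|_v\leq C\ell a_1^2$.
\end{lem}

\begin{proof}
The maps $\pi_i$ and $a_i\pi_i-a_j\pi_j$ embed $J^m$ in a product of projective spaces. For large $\ell$, the space $H^0(J^m,\ell M)$ therefore has a basis of monomials in the coordinates. We measure norms and heights of sections in this basis. Then $\log\|s\|_v\leq\log|s|_v+c_v\ell a_1^2$.

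The points $z$ of $\pi_i^{-1}(Y)$ such that all non-zero coordinates of all $\phi(z_j)$ are roots of unity are Zariski dense in $\pi_i^{-1}(Y)$. They satisfy $\hh_M(z)\leq Ca_1^2$. So $W$ is cut out by finitely many conditions $s_\alpha(z)=0$, with $z$ such a point, and with $\alpha$ supported in the $i$-th block and $|\alpha_i|<T_i$. We impose these one at a time, at each point in order of increasing $|\alpha|$. At each step $\alpha$ is leading for all sections that remain. By (\ref{kernel}) and Lemma~\ref{schwarz}, each step that lowers the dimension increases the height by at most $C\ell a_1^2$. By Lemma~\ref{count} we get $h(W)\leq C\ell a_1^2\dim W$. Since $W$ is defined over $K$, we conclude by (\ref{siegel}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcdthm}]
Suppose that the theorem fails. By Lemma~\ref{loj} there is an $\eps>0$ such that $\psi(rP)\geq\eps\,\hh_L(rP)$ for infinitely many $r$. We discard the finitely many $r$ such that $rP$ lies in $Y$ or in the ramification locus of $\phi$. Choose $\tau$ with $(\tau-1)\eps\geq2$. Among the remaining $r$ choose $r_1<\cdots<r_m$, such that $r_1$ and all ratios $r_{i+1}/r_i$ are sufficiently large. Put $z_i=r_iP$ and $a_i=\prod_{j\neq i}r_j$. Then $a_iz_i=a_jz_j$ for all $i,j$, so that:
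\[ \hh_M(z)=\sum_ia_i^2\hh_L(z_i)=m\,a_1^2r_1^2\,\hh_L(P)\,. \]

Let $s$ be as in Lemma~\ref{small}. We claim that its index at $z$, for the weights $\ell a_i^2$, exceeds $1$. Otherwise an exponent $\alpha$ realising the index is leading, with $|\alpha_i|\leq\ell a_i^2$ and $s_\alpha(z)\neq0$. Lemma~\ref{schwarz} then gives:
\begin{align*}
\ell\,\hh_M(z)=-\sum_vn_v\log\|s_\alpha(z)\|_v&\geq(\tau-1)\ell\sum_ia_i^2\psi(z_i)-C\ell a_1^2\\
&\geq2\ell\,\hh_M(z)-C\ell a_1^2\,.
\end{align*}
This bounds $r_1$, which proves the claim.

By the theorem of the cube there is an isometry:
\[ M+\Bigl(\sum_ia_i\pi_i\Bigr)^*L\cong(m+1)\sum_ia_i^2L_i\,. \]
Multiply $s$ by the pullback of $u_0^\ell$ under $\sum a_i\pi_i$, and take the norm along $\phi^m$. We obtain a non-zero form $Q$ on $(\pp^g)^m$, of multidegree $d_i=\nu^m(m+1)\ell a_i^2$. Its coefficients are bounded by its supremum on the unit polydisc, and its values are products of $\nu^m$ values of our section. Hence $h(Q)\leq C\ell a_1^2$. As $\phi^m$ is \'etale at $z$, the expansion of $Q$ at $\phi^m(z)$ is a multiple of the expansion of $s$ at $z$. So $Q$ has index at least $\nu^{-m}(m+1)^{-1}$ there, for the weights $d_i$.

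By Theorem~\ref{product}, some $\phi(z_i)$ is a zero of a form $G\neq0$ over $K$ with $\deg G\leq C$ and $h(G)\leq Ca_1^2/a_i^2=Cr_i^2/r_1^2$. Apply Theorem~\ref{mcq} to the preimages under $\phi$ of the hypersurfaces of each degree up to $C$. We find that $r_iP\in w+B$, where $B\neq J$ belongs to a fixed finite set and $\hh(w)\leq Cr_i^2/r_1^2$. The image of $P$ in $J/B$ is not torsion. Comparing heights on $J/B$ gives $r_i^2\leq Cr_i^2/r_1^2$, which is false for large $r_1$.
\end{proof}

\section{Proof of Theorem C}\label{proofC}

We now assume that the system is complete and that $\zz P$ is Zariski dense. The integer $k$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem C]
The special divisor classes of degree $k+g$ form a proper closed subset. By (\ref{class}) and the Mordell-Lang theorem, $\Delta_{r,k}$ is therefore non-special for all large $r$. So $\dim V_{r,k}=k+1$, and Proposition~\ref{identity} applies. In view of Theorem~A(i) it remains to bound $h(V_{r,k})$ from below.

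Fix two tuples $z^{(1)},z^{(2)}$, each consisting of $k+1$ distinct points outside $S$, such that the points $b_l=\sum_j[z_j^{(l)}-o]-a_0$ are different for $l=1,2$. After enlarging $K$ all these points are rational. The divisor $\Theta$ is irreducible and has trivial stabiliser. Hence:
\[ Z=(\Theta+b_1)\cap(\Theta+b_2) \]
has codimension two, or is empty if $g=1$. For large $r$ the point $rP$ lies on neither translate, so that both tuples lie in $U$.

Let $\Pi$ be the Pl\"ucker vector of the basis used to define $\Phi$. The value $\Phi(z^{(l)})$ is a linear form in $\Pi$ of norm at most $\exp(c_vr)$. Together with Proposition~\ref{identity} this gives, for $l=1,2$:
\[ \log|\Pi|_v\geq\gamma_v-\lambda_v(rP-b_l)-c_vr\,. \]
At each place we use the better of the two inequalities. Summing over $v$, we obtain:
\[ h(V_{r,k})\geq\kappa r^2-h_Z(rP)-O(r)\,. \]
By Theorem~\ref{gcdthm} the right hand side is $\kappa r^2+o(r^2)$.
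\end{proof}

We end with the case studied in \cite{za} and \cite{me}. Let $f\in K[t]$ be monic and squarefree of degree $2g+2$. Let $X$ be the curve $y^2=f(t)$, with points at infinity $\infty_\pm$. Let $p_n/q_n$ be the convergents of the continued fraction of $\sqrt f\in K((1/t))$.

\begin{cor}\label{cf}
Assume that $[\infty_--\infty_+]$ generates a Zariski dense subgroup of $J$. Then the projective height of the polynomial $q_n$ satisfies:
\[ \lim_{n\to\infty}\frac{h(q_n)}{n^2}=\hh([\infty_--\infty_+])\,. \]
\end{cor}

\begin{proof}
Take $x=1/t$ and $o=\infty_+$, with $(f_1,e_1)=(1,0)$ and $(f_2,e_2)=(x^{g+1}y,-g-1)$. Then $F=0$ and $N_r=2r+1-g$. The system is complete, and $P=[\infty_--\infty_+]$.

Put $r=\deg p_n=\deg q_n+g+1$. The function $x^r(p_n-q_ny)$ is of the form $R_A$, where up to sign $A$ has the same coefficients as $(p_n,q_n)$. Its order at $o$ is $r+\deg q_{n+1}\geq N_r-1$, so that $A\in V_{r,0}$. If this inequality is strict then $rP\in\Theta$, which happens for only finitely many $r$. Hence $r=n+O(1)$, and Theorem~C gives $h(A)\sim\kappa n^2$. Finally $p_n$ is the polynomial part of $q_n\sqrt f$, so $h(A)=h(q_n)+O(n)$ by Eisenstein's theorem.
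\end{proof}

\begin{thebibliography}{99}

\bibitem{bc} E. Bombieri, P. B. Cohen, \emph{Siegel's lemma, Pad\'e approximations and jacobians}, with an appendix by U. Zannier. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 155--178.

\bibitem{bg} E. Bombieri, W. Gubler, \emph{Heights in Diophantine geometry}. Cambridge University Press, 2006.

\bibitem{bv} E. Bombieri, J. Vaaler, \emph{On Siegel's lemma}. Invent. Math. 73 (1983), 11--32.

\bibitem{ev} J.-H. Evertse, \emph{An explicit version of Faltings' product theorem and an improvement of Roth's lemma}. Acta Arith. 73 (1995), 215--248.

\bibitem{fa1} G. Faltings, \emph{Calculus on arithmetic surfaces}. Ann. of Math. 119 (1984), 387--424.

\bibitem{fa2} G. Faltings, \emph{Diophantine approximation on abelian varieties}. Ann. of Math. 133 (1991), 549--576.

\bibitem{fa3} G. Faltings, \emph{The general case of S. Lang's conjecture}. In: Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

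\bibitem{he} N. Heinz, \emph{Admissible metrics for line bundles on curves and abelian varieties over non-Archimedean local fields}. Arch. Math. 82 (2004), 128--139.

\bibitem{dj} R. de Jong, \emph{Local heights on Galois covers of the projective line}. Acta Arith. 152 (2012), 51--70.

\bibitem{le} A. Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}. arXiv:2612.27652.

\bibitem{me} O. Merkert, \emph{Reduction and specialization of hyperelliptic continued fractions}. arXiv:1706.04801.

\bibitem{mu} D. Mumford, \emph{A remark on Mordell's conjecture}. Amer. J. Math. 87 (1965), 1007--1016.

\bibitem{si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}. Monatsh. Math. 145 (2005), 333--350.

\bibitem{vo} P. Vojta, \emph{A generalization of theorems of Faltings and Thue-Siegel-Roth-Wirsing}. J. Amer. Math. Soc. 5 (1992), 763--804.

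\bibitem{za} U. Zannier, \emph{Hyperelliptic continued fractions and generalized Jacobians}. Amer. J. Math. 141 (2019), 1--40.

\bibitem{zh} S. Zhang, \emph{Admissible pairing on a curve}. Invent. Math. 112 (1993), 171--193.

\end{thebibliography}

\end{document}
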